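\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Even and odd values of the partition function]
{A Short Proof of Wang's Lower Bound for \\ Even and Odd Values of the Partition Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P83, 05A17, 11F25, 11F33.}
\keywords{Partition function; parity; modular forms modulo 2; Hecke operators}

\begin{abstract}
Wang recently proved that the partition function $p(n)$ takes each parity for $\gg X^{3/4}/(\log X\log\log X)$ integers $n\leq X$. In a second paper he reached $X^{4/5}/\log X$ through the Galois theory of a tower of fields generated by theta series. We give a short proof of the first theorem, in the stronger form $\gg X^{4/5}/(\log X)^{8/5}$. We keep the counting scheme of the second paper, but replace its field theory by the periodicity of the Hecke recurrence modulo $2$ and the congruence $G(z/2)G((z+1)/2)\equiv G(z)\pmod 2$. Only textbook facts about modular forms and primes are used.
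\end{abstract}

\maketitle

\section{Introduction}
Let $p(n)$ be the number of ways to write $n$ as an unordered sum of positive integers, with $p(0)=1$, so that
\begin{equation*}
 \sum_{n\geq 0}p(n)q^n=\prod_{n\geq 1}(1-q^n)^{-1}.
\end{equation*}
Write $N_{\mathrm{odd}}(X)$ and $N_{\mathrm{even}}(X)$ for the numbers of odd and even terms among the $p(n)$ with $0\leq n\leq X$. A conjecture of Parkin and Shanks \cite{PS} says that each is asymptotic to $X/2$.

Kolberg \cite{Kolberg} showed that both counts are unbounded, and Mirsky \cite{Mirsky} gave the first rate of growth. After the work of Nicolas, Ruzsa and S\'ark\"ozy \cite{NRS}, the exponent of $X$ in the known lower bounds stayed at $1/2$ for a long time. The best results of that size were $N_{\mathrm{even}}(X)\gg\sqrt X\log\log X$, due to Bella\"iche and Nicolas \cite{BN}, and $N_{\mathrm{odd}}(X)\gg\sqrt X$, due to Zheng \cite[Appendix]{OS}. All estimates in this paper are for sufficiently large $X$, with absolute implied constants.

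In 2026, Wang \cite[Theorem 1.1]{Wang1} proved that
\begin{equation}\label{eq-wang}
 \min\{N_{\mathrm{odd}}(X),N_{\mathrm{even}}(X)\}\gg\frac{X^{3/4}}{\log X\log\log X}.
\end{equation}
He derives two congruences for $p(n)$ from Faber polynomials and the action of Hecke operators on the cube root of the $j$-invariant. He then applies the equidistribution of square roots of primes, a density theorem for coefficients of eta powers \cite{CMM}, and a sieve estimate of Bella\"iche, Green and Soundararajan \cite{BGS}.

Wang \cite{Wang2} soon found a second proof, which avoids these three inputs and gives the bound $X^{4/5}/\log X$. Its key step \cite[Lemma 2.2]{Wang2} concerns the odd coefficients of a modular function in residue classes modulo a power of $2$: every admissible class contains one, and on average the first one comes early. To prove this, he establishes identities between theta series, builds from them a tower of quadratic extensions of a rational function field over $\F_2$, determines its Galois group, and bounds denominators throughout the tower \cite[Lemmas 2.3--2.5]{Wang2}.

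We show that the tower is not needed either, and obtain a short proof of the following.

\begin{theorem}\label{thm-main}
We have
\begin{equation}\label{eq-main}
 \min\{N_{\mathrm{odd}}(X),N_{\mathrm{even}}(X)\}\gg\frac{X^{4/5}}{(\log X)^{8/5}}.
\end{equation}
In particular, \eqref{eq-wang} holds.
\end{theorem}

The bound \eqref{eq-main} is smaller than that of \cite{Wang2} by a factor $(\log X)^{3/5}$, so only the proof is new. Its plan is Wang's. We subtract the Hecke images of $j^{1/3}$ at two primes, split the difference into residue classes, and multiply the pieces together. The use of binary expansions in Proposition~\ref{prop-mean} and the count in Sections~\ref{sec-pairs} and~\ref{sec-proof} also come from \cite{Wang2}. Our contribution is a direct argument for each half of the key step. The pieces are nonzero modulo $2$ because the Hecke recurrence is periodic and can be run backwards. Their product cannot vanish to high order because it is built from modular forms of $2$-power level, and modulo $2$ one can halve the level by doubling the weight.

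Section~\ref{sec-pre} recalls the standard facts we need and deduces three lemmas. Section~\ref{sec-parity} proves the key step and then Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-pre}
For $\mathrm{Im}\,z>0$ we put $q^x=e^{2\pi ixz}$. The coefficient of $q^x$ in a series $f$ is denoted by $[q^x]f$, and series are reduced modulo $2$ term by term. All weights $k$ are positive multiples of $4$, and $|_k$ is the usual slash operator. Let $\M_k(L)$ be the group of holomorphic modular forms of weight $k$ on $\Gamma_0(L)$ whose expansions lie in $\Z[[q]]$. We use
\begin{equation*}
 \eta=q^{1/24}\prod_{n\geq1}(1-q^n),\qquad \Delta=\eta^{24},\qquad E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n,
\end{equation*}
and the following classical facts.

\begin{itemize}
\item[(F1)] Both $\eta^8$ and $E_4$ satisfy $f(-1/z)=z^4f(z)$. The function $H=E_4/\eta^8=j^{1/3}$ is holomorphic on the upper half plane and invariant under $\Gamma(3)$ and $z\mapsto-1/z$. See \cite[\S12.A]{Cox}.
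\item[(F2)] The forms $E_4^{k/4-3i}\Delta^i$ with $0\leq i\leq k/12$ are a basis of the modular forms of weight $k$ on $\SL_2(\Z)$. With $\delta=\eta(2z)^{16}/\eta(z)^8$, the forms $E_4^{k/4-i}\delta^i$ with $0\leq i\leq k/4$ are a basis of those on $\Gamma_0(2)$. This follows from the dimension formulas; see \cite[Chapter 1]{Ono-book}.
\item[(F3)] For a prime $\ell$, the Hecke operators $T_{\ell^i}$ preserve $\M_k(1)$ and satisfy $T_{\ell^{i+1}}=T_\ell T_{\ell^i}-\ell^{k-1}T_{\ell^{i-1}}$ for $i\geq1$. If $\ell\nmid s$, then $[q^s]T_{\ell^i}F=[q^{s\ell^i}]F$. See \cite[Chapter VII]{Serre-book}.
\end{itemize}

The $i$th member of either basis in (F2) has integer coefficients and begins with $q^i$. Hence these are $\Z$-bases of $\M_k(1)$ and $\M_k(2)$. Note also that $E_4\equiv1$ and $\delta\equiv\Delta\pmod2$.

Write $H=\sum_n h(n)q^{n/3}$. The $h(n)$ are integers, $h(-1)=1$, and $h(n)=0$ unless $n\geq-1$ and $n\equiv-1\pmod 3$. Since $H\equiv q^{-1/3}\prod_{n\geq1}(1-q^{8n})^{-1}\pmod2$, we have
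\begin{equation}\label{eq-hp}
 h(n)\equiv\begin{cases}p\big((n+1)/24\big),&n\geq-1,\ n\equiv-1\pmod{24},\\ 0,&\text{otherwise}\end{cases}\pmod2.
\end{equation}
For a prime $\ell>3$, define
\begin{equation}\label{eq-Hl}
 H_\ell(z)=H(\ell z)+\sum_{j=0}^{\ell-1}H\Big(\frac{z+3j}{\ell}\Big)
 =\sum_n h(n)q^{\ell n/3}+\ell\sum_n h(\ell n)q^{n/3}.
\end{equation}
The first lemma takes the place of \cite[Lemma 2.2]{Wang1}.

\begin{lemma}\label{lem-hecke}
If $t\geq\ell$ is an integer with $t\equiv\ell\pmod3$, then $\eta^{8t}H_\ell\in\M_{4t}(1)$.
\end{lemma}
\begin{proof}
Every term $q^{n/3}$ of \eqref{eq-Hl} has $n\geq-\ell$ and $n\equiv-\ell\pmod3$, so $\eta^{8t}H_\ell\in\Z[[q]]$. By (F1), it remains to show that $H_\ell$ is invariant under $S=\smat{0}{-1}{1}{0}$.

We have $H_\ell(z)=\sum_\alpha H(\alpha z)$, where $\alpha$ runs over $\smat{\ell}{0}{0}{1}$ and the $\smat{1}{3j}{0}{\ell}$. These represent the integer matrices of determinant $\ell$ up to left multiplication by $\SL_2(\Z)$. Thus $\alpha S=g_\alpha\alpha'$, where $g_\alpha\in\SL_2(\Z)$ and $\alpha\mapsto\alpha'$ is a permutation. Modulo $3$, both $\alpha$ and $\alpha'$ are diagonal and invertible, so $g_\alpha$ is antidiagonal and hence congruent to $\pm S$. Therefore $H(\alpha Sz)=H(\alpha'z)$ by (F1), and we sum over $\alpha$.
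\end{proof}

The functions in the next two lemmas are built from modular forms by rational linear changes of variable, so they are automatically holomorphic at the cusps.

\begin{lemma}\label{lem-level}
Let $L\geq2$ be a power of $2$. Every $G\in\M_k(L)$ is congruent modulo $2$ to a polynomial in $\Delta$ of degree at most $kL/8$.
\end{lemma}
\begin{proof}
For $L=2$ this follows from (F2). Let $L\geq4$. The function $G(z/2)$ is modular of weight $k$ for the matrices in $\Gamma_0(L/2)$ with even upper right entry. These form a subgroup of index $2$, whose other coset contains $\smat{1}{1}{0}{1}$. Hence
\begin{equation*}
 G^*(z)=G\Big(\frac z2\Big)\,G\Big(\frac{z+1}2\Big)
\end{equation*}
is modular of weight $2k$ on $\Gamma_0(L/2)$. Writing $G=u(q^2)+qv(q^2)$ with $u,v\in\Z[[q]]$, we find
\begin{equation*}
 G^*=u(q)^2-qv(q)^2\equiv G\pmod2.
\end{equation*}
So $G^*\in\M_{2k}(L/2)$. The product of weight and level is unchanged, and the lemma follows by induction on $L$.
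\end{proof}

From now on $B=2^m$ with $m\geq3$. For $b\in\Z/B\Z$ and a power series $f$ in $q$, let $\PP_bf$ be the sum of those terms of $f$ whose exponents are congruent to $b$ modulo $B$.

\begin{lemma}\label{lem-twist}
If $G\in\M_k(B^2)$ and $\gamma=\smat{a}{\beta}{c}{d}\in\Gamma_0(B^2)$, then $(\PP_bG)|_k\gamma=\PP_{a^2b}G$.
\end{lemma}
\begin{proof}
With $\tau_j=\smat{1}{j/B}{0}{1}$, we have $\PP_bG=B^{-1}\sum_{j\bmod B}e^{-2\pi ibj/B}\,G|_k\tau_j$. Since $B^2$ divides both $c$ and $1-ad$, the matrix
\begin{equation*}
 \tau_j\gamma\tau_{d^2j}^{-1}=
 \begin{pmatrix}a+cj/B&\beta+dj(1-ad)/B-cd^2j^2/B^2\\ c&d-cd^2j/B\end{pmatrix}
\end{equation*}
lies in $\Gamma_0(B^2)$. Thus $G|_k\tau_j\gamma=G|_k\tau_{d^2j}$. Now replace $j$ by $a^2j$ in the sum.
\end{proof}

\begin{rem}
Lemma~\ref{lem-twist} is the usual calculation for twists; compare \cite[Proposition 3.64]{Shimura}. Without the degree bound, Lemma~\ref{lem-level} goes back to Serre \cite{Serre}. Lowering the level by taking a norm is familiar from Sturm's work \cite{Sturm}.
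\end{rem}

\section{Parity of the partition function}\label{sec-parity}

\subsection{Odd coefficients in residue classes}
In this subsection, $F\in\M_k(1)$, and $s$ is an odd positive integer such that $[q^s]F$ is odd. Let $\mathcal B$ be the set of the $N=B/8$ classes $b$ modulo $B$ with $b\equiv s\pmod8$.

Statements like the following one appear in Radu's work \cite{Radu}, where they rest on results of Deligne and Rapoport. Here the well-known periodicity of linear recurrences over a finite field is enough.

\begin{lemma}\label{lem-nonzero}
For every $b\in\mathcal B$ we have $\PP_bF\not\equiv0\pmod2$.
\end{lemma}
\begin{proof}
Every residue congruent to $1$ modulo $8$ is a square modulo $B$. By Dirichlet's theorem there is therefore a prime $\ell\nmid2s$ with $b\ell^2\equiv s\pmod B$. Let $V$ be the reduction of $\M_k(1)$ modulo $2$, a finite set. For $i\geq0$ let $f_i\in V$ be the reduction of $T_{\ell^i}F$, and put $f_{-1}=0$ and $f_{-2}=f_0$. By (F3),
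\begin{equation*}
 f_{i+1}=T_\ell f_i+f_{i-1}\qquad(i\geq-1).
\end{equation*}
The map $(f,g)\mapsto(g,T_\ell g+f)$ permutes $V\times V$, so the whole sequence $(f_i)_{i\geq-2}$ has some period $P\geq1$. In particular $f_{PB-2}=f_{-2}=f_0$. Comparing coefficients of $q^s$ shows that $F$ has an odd coefficient at the exponent $s\ell^{PB-2}$. As $\ell^B\equiv1\pmod B$, this exponent is congruent to $s\ell^{-2}\equiv b$ modulo $B$.
\end{proof}

We may thus define $e_b$, for $b\in\mathcal B$, as the least $n\equiv b\pmod B$ for which $[q^n]F$ is odd.

\begin{prop}\label{prop-mean}
We have
\begin{equation*}
 \frac1N\sum_{b\in\mathcal B}e_b\leq\frac k{12}+\frac32mB^2.
\end{equation*}
\end{prop}
\begin{proof}
For $0\leq j<B$ with binary expansion $j=\sum_{i<m}\varepsilon_i2^i$, put
\begin{equation*}
 G_j=\prod_{i=0}^{m-1}\Delta(2^iz)^{\varepsilon_i}E_4(z)^{3(1-\varepsilon_i)}.
\end{equation*}
Then $G_j\in\M_{12m}(B^2)$ and $G_j\equiv\Delta^j\pmod2$. Consider the homogeneous polynomial of degree $N$
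\begin{equation*}
 \Phi(x_0,\ldots,x_{B-1})=\prod_{b\in\mathcal B}\ \sum_{j=0}^{B-1}x_j\,\PP_bG_j.
\end{equation*}
Multiplication by an odd square permutes $\mathcal B$, so by Lemma~\ref{lem-twist} the group $\Gamma_0(B^2)$ permutes the $N$ factors. Hence each coefficient of $\Phi$ lies in $\M_{12mN}(B^2)$. By Lemma~\ref{lem-level}, it reduces modulo $2$ to a polynomial in $\Delta$ of degree at most $\frac32mB^2N$.

Now work in $\F_2[[q]]$. By (F2) we can write $F=\sum_{j<B}g_j\Delta^j$, where each $g_j\in\F_2[\Delta^B]$ has degree at most $k/12$ in $\Delta$. Each $g_j$ is a power series in $q^B$, so $\PP_bF=\sum_jg_j\PP_bG_j$. Therefore
\begin{equation*}
 \prod_{b\in\mathcal B}\PP_bF=\Phi(g_0,\ldots,g_{B-1}).
\end{equation*}
The left side is nonzero, and its least exponent is $\sum_be_b$. The right side is a polynomial in $\Delta$ of degree at most $Nk/12+\frac32mB^2N$. Since $\Delta=q+\cdots$, the least exponent of $q$ in a nonzero polynomial in $\Delta$ is at most the degree of that polynomial. This gives the inequality.
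\end{proof}

\subsection{Prime pairs leading to both parities}\label{sec-pairs}
We now assume $m\geq8$ and set
\begin{equation*}
 Y=mB^3,\qquad Z=50mB^2.
\end{equation*}
Then $Z<Y/2$ and $N=B/8\geq32$.

\begin{prop}\label{prop-pairs}
Let $\ell,\ell'\in(Y/2,Y]$ be distinct primes with $\ell\equiv\ell'\pmod{24}$. For at least $N/2$ integers $n\in[1,Z]$, we have $\ell n\equiv\ell'n\equiv-1\pmod{24}$ and
\begin{equation*}
 p\Big(\frac{\ell n+1}{24}\Big)\not\equiv p\Big(\frac{\ell'n+1}{24}\Big)\pmod2.
\end{equation*}
\end{prop}
\begin{proof}
Put $D=H_\ell-H_{\ell'}$. Since $\ell,\ell'>Z$, formula \eqref{eq-Hl} gives
\begin{equation}\label{eq-D}
 D\equiv q^{-\ell/3}+q^{-\ell'/3}+\sum_{n=1}^{Z}\big(h(\ell n)+h(\ell'n)\big)q^{n/3}+\cdots\pmod2,
\end{equation}
where the omitted exponents exceed $Z/3$. Choose a multiple $t>Y$ of $B$ with $t\equiv\ell\pmod3$. By Lemma~\ref{lem-hecke}, $F=\eta^{8t}D$ lies in $\M_{4t}(1)$. Its leading term is $\pm q^s$ with $s=(t-\max\{\ell,\ell'\})/3$ odd, so Proposition~\ref{prop-mean} applies with $k=4t$.

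Modulo $2$, the factor $\eta^{8t}$ is $q^{t/3}$ times a power series in $q^B$ with constant term $1$. Hence, in each class modulo $B$, the first odd coefficients of $F$ and of $q^{t/3}D$ occur at the same exponent. Writing $e_b=(t+n_b)/3$, we obtain $N$ distinct integers $n_b$ such that $[q^{n_b/3}]D$ is odd and
\begin{equation*}
 \sum_{b\in\mathcal B}n_b\leq\frac92mB^2N.
\end{equation*}
By \eqref{eq-D}, the only possible values $n_b\leq0$ are $-\ell$ and $-\ell'$. So the positive $n_b$ have sum at most $\frac92mB^2N+2Y<21mB^2N$, and fewer than $0.42N$ of them exceed $Z$. This leaves at least $0.58N-2\geq N/2$ values $n=n_b$ in $[1,Z]$.

For each of these, \eqref{eq-D} shows that exactly one of $h(\ell n)$ and $h(\ell'n)$ is odd. Both assertions now follow from \eqref{eq-hp} and $\ell\equiv\ell'\pmod{24}$.
\end{proof}

\subsection{Lower bounds on partition parity}\label{sec-proof}
\begin{proof}[Proof of Theorem~\ref{thm-main}]
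Given a large $X$, take the largest $m$ for which $YZ=50m^2B^5\leq X$. Then $B\gg X^{1/5}/(\log X)^{2/5}$.

By the prime number theorem, $(Y/2,Y]$ contains $\gg Y/\log Y\gg B^3$ primes. After discarding at most eight of them, we can divide them into disjoint pairs of primes congruent modulo $24$. Fix a parity. By Proposition~\ref{prop-pairs}, each pair supplies at least $B/16$ values $p((\ell n+1)/24)$ of that parity, where $\ell$ belongs to the pair and $1\leq n\leq Z$.

Since $n<\ell$, the prime $\ell$ is the largest prime factor of $\ell n$. Thus all the indices $(\ell n+1)/24$ obtained are different, and they are at most $YZ\leq X$. Consequently
\begin{equation*}
 \min\{N_{\mathrm{odd}}(X),N_{\mathrm{even}}(X)\}\gg B^4\gg\frac{X^{4/5}}{(\log X)^{8/5}}.
\end{equation*}
This is \eqref{eq-main}, and it implies \eqref{eq-wang} because $4/5>3/4$.
\end{proof}

\begin{rem}
The factor $m$ in Proposition~\ref{prop-mean} comes from the weight $12m$ of the forms $G_j$. It does not occur in \cite[Lemma 2.2]{Wang2}, and it accounts for the whole difference between \eqref{eq-main} and the bound proved there.
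\end{rem}

\begin{thebibliography}{99}

\bibitem{BGS} J. Bella\"iche, B. Green and K. Soundararajan, Nonzero coefficients of half-integral weight modular forms mod $\ell$, Res. Math. Sci. 5 (2018), Paper No. 6.

\bibitem{BN} J. Bella\"iche and J.-L. Nicolas, Parit\'e des coefficients de formes modulaires, Ramanujan J. 40 (2016), 1--44.

\bibitem{CMM} S. Charlton, L. Mauth and A. Medvedovsky, On the parity of coefficients of eta powers, arXiv:2411.17638.

\bibitem{Cox} D. A. Cox, Primes of the Form $x^2+ny^2$, 2nd ed., Wiley, Hoboken, NJ, 2013.

\bibitem{Kolberg} O. Kolberg, Note on the parity of the partition function, Math. Scand. 7 (1959), 377--378.

\bibitem{Mirsky} L. Mirsky, The distribution of values of the partition function in residue classes, J. Math. Anal. Appl. 93 (1983), 593--598.

\bibitem{NRS} J.-L. Nicolas, I. Z. Ruzsa and A. S\'ark\"ozy, On the parity of additive representation functions, with an appendix by J.-P. Serre, J. Number Theory 73 (1998), 292--317.

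\bibitem{Ono-book} K. Ono, The Web of Modularity, CBMS Regional Conf. Ser. in Math. 102, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{OS} K. Ono and A. Swaminathan, Parity of the partition function in quadratic progressions, with an appendix by Q.-Y. Zheng, arXiv:2509.09553v4.

\bibitem{PS} T. R. Parkin and D. Shanks, On the distribution of parity in the partition function, Math. Comp. 21 (1967), 466--480.

\bibitem{Radu} C.-S. Radu, A proof of Subbarao's conjecture, J. Reine Angew. Math. 672 (2012), 161--175.

\bibitem{Serre-book} J.-P. Serre, A Course in Arithmetic, Grad. Texts in Math. 7, Springer, New York, 1973.

\bibitem{Serre} J.-P. Serre, Divisibilit\'e de certaines fonctions arithm\'etiques, Enseign. Math. (2) 22 (1976), 227--260.

\bibitem{Shimura} G. Shimura, Introduction to the Arithmetic Theory of Automorphic Functions, Princeton Univ. Press, Princeton, NJ, 1971.

\bibitem{Sturm} J. Sturm, On the congruence of modular forms, in: Number Theory (New York, 1984--1985), Lecture Notes in Math. 1240, Springer, Berlin, 1987, 275--280.

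\bibitem{Wang1} L. Wang, New lower bounds for even and odd values of the partition function, arXiv:2611.10899.

\bibitem{Wang2} L. Wang, New lower bounds for the parity of multipartitions, arXiv:2612.35520.

\end{thebibliography}

\end{document}
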